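\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\title[Inverses of Toeplitz matrices in the Szeg\H{o} class]{Explicit formulas for the inverses of Toeplitz matrices in the Szeg\H{o} class, and Baxter-type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 60G10; secondary 15B05, 42C05, 60G25.}
\keywords{Toeplitz matrix, phase function, complete nondeterminism, Baxter's inequality, long memory.}

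\begin{abstract}
Inoue expressed the inverse of a positive block Toeplitz matrix $T_n(w)$ as a series in the Fourier coefficients of the phase function of $w$, assuming that $w^{-1}$ is integrable. We remove this assumption. We give a series that agrees with his term by term and converges whenever $\log\det w$ is integrable, together with an explicit correction that turns its sum into $T_n(w)^{-1}$. The correction vanishes for one $n$, or for all $n$, exactly when the associated process is completely nondeterministic. We also characterize the strong convergence of solutions of Toeplitz systems. We prove it for symbols with several poles and for multivariate FARIMA processes with different positive orders of differencing; for the latter, we obtain Baxter's inequality. Finally, we show that summability of the autoregressive coefficients does not imply strong convergence, and we find the sharp rate of divergence.
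\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We denote by $\D$ the open unit disk, by $\T$ its boundary, and by $\sigma$ the normalized Lebesgue measure on $\T$. Fourier coefficients are written $\hat f(k)=\int z^{-k}f\,d\sigma$. Fix $d\in\N$, and let $w:\T\to\C^{d\times d}$ satisfy
\begin{equation}\label{eq:A}
\text{$w$ is integrable and positive definite a.e., and $\log\det w\in L_1(\T)$.}
\end{equation}
Such symbols form the \emph{Szeg\H{o} class}. We study the block Toeplitz matrices
\[
T_n(w):=(\gamma(s-t))_{1\le s,t\le n},\qquad \gamma(k):=\hat w(k).
\]
These are the covariance matrices of a stationary process $\{X_k\}$ with spectral density $w$. The condition (\ref{eq:A}) is exactly what is needed for $w$ to have factorizations
\begin{equation}\label{eq:fact}
w=hh^*=h_\sharp^*h_\sharp
\end{equation}
with $d\times d$ outer functions $h$ and $h_\sharp$ in the Hardy class $H_2$ (see \cite{HL}). The unitary matrix function $h^*h_\sharp^{-1}$ is the \emph{phase function} of $w$.

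The main theorem of Inoue \cite[Theorem 2.1]{I23} represents $T_n(w)^{-1}$ by a series in the Fourier coefficients of the phase function, under the \emph{minimality} condition
\begin{equation}\label{eq:M}
w^{-1}\in L_1^{d\times d}(\T).
\end{equation}
Both the statement and the proof depend on (\ref{eq:M}). The terms of the series contain infinite sums of autoregressive coefficients, and the proof uses the dual process, which exists only under (\ref{eq:M}). This excludes, for instance, ARMA processes with a moving-average unit root.

In this paper, we obtain a formula for the whole Szeg\H{o} class. We define a series $S_n$ that agrees term by term with Inoue's under (\ref{eq:M}), but converges absolutely under (\ref{eq:A}) alone. We then prove (Theorem \ref{thm:formula})
\begin{equation}\label{eq:main}
T_n(w)^{-1}=S_n-S_nE_n\,(I+E_n^*S_nE_n)^{-1}E_n^*S_n,
\end{equation}
where $E_n$ is given explicitly by the phase function and the Taylor coefficients of $h$. The rank of the correction is at most the dimension of the intersection $\I$ of the past and the future of $\{X_k\}$. The process is called \emph{completely nondeterministic} if $\I=\{0\}$. We show that this condition is necessary and sufficient for $T_n(w)^{-1}=S_n$, even for a single value of $n$ (Theorem \ref{thm:iff}). This determines the exact range of validity of the uncorrected series.

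We describe the closest earlier work. Alternating projections onto the past and the future were brought to this subject in \cite{I00}, and we use them in the form developed in \cite{IKP2}. Complete nondeterminism is characterized in \cite{BJH} and \cite{IKP1}. Under this condition, series for prediction errors and partial autocorrelations are given in \cite{IKP2}, and the corresponding orthogonal polynomials are studied in \cite{KB}; see \cite{GKPY} for a related uniqueness problem in scattering theory. The sufficiency part of Theorem \ref{thm:iff} follows the method of \cite{IKP2}. Scalar inversion formulas with the same Hankel operators go back to Seghier \cite{Se}; see \cite{Ram} for a version under (\ref{eq:M}). We know of no earlier version of (\ref{eq:main}) or of the necessity part of Theorem \ref{thm:iff}.

Our second topic is the strong convergence theorem of \cite{I23}. For a summable sequence $Y=\{y_k\}_{k\ge1}$ in $\C^{d\times d}$, let $\{z_{n,k}\}_{k=1}^n$ and $\{z_k\}_{k\ge1}$ solve
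\[
\sum_{t=1}^n\gamma(s-t)z_{n,t}=y_s\quad(1\le s\le n),\qquad
\sum_{t=1}^\infty\gamma(s-t)z_t=y_s\quad(s\ge1).
\]
The question is whether
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\sum_{k=1}^n\|z_{n,k}-z_k\|=0.
\end{equation}
This is proved in \cite{I23} under the short-memory condition
\begin{equation}\label{eq:S}
\text{$\textstyle\sum_k\|\hat w(k)\|<\infty$ and $w(z)$ is positive definite for all $z\in\T$,}
\end{equation}
and is left open there for FARIMA processes. Inoue and Yang \cite{IY} proved it for $w=|1-z|^{-2\delta}gg^*$ with $0<\delta<1/2$ and $g$ rational. For the same symbols, \emph{Baxter's inequality}
\begin{equation}\label{eq:Bax}
\sum_{k=1}^n\|\phi_{n,k}-\phi_k\|\le K\sum_{k>n}\|\phi_k\|
\end{equation}
between the finite and infinite predictor coefficients is due to \cite{IK06,IKP2}. Its extension to components with different orders of differencing is posed as an open question in \cite[Section 1]{IKP2}.

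We give a necessary and sufficient condition for (\ref{eq:conv}) (Theorem \ref{thm:crit}). We prove an analogue of (\ref{eq:Bax}) for every summable $Y$ when $w$ is the product of a symbol satisfying (\ref{eq:S}) and finitely many fractional poles (Theorem \ref{thm:poles}). We prove (\ref{eq:conv}) and (\ref{eq:Bax}) for FARIMA processes with arbitrary orders in $(0,1/2)$ (Theorem \ref{thm:farima}). We do not treat mixtures of positive and nonpositive orders, nor do we recover the finer row and column bounds of \cite{IY}. One might expect (\ref{eq:conv}) whenever the autoregressive coefficients are summable. This is false even for $d=1$, and the trivial bound $o(\sqrt n)$ is then the best possible (Theorem \ref{thm:counter}).

The paper is arranged as follows. Section \ref{sec:2} states the explicit formulas, and Section \ref{sec:3} proves them. Section \ref{sec:4} contains the convergence theorems, and Section \ref{sec:5} the counterexample. We assume (\ref{eq:A}) throughout.

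\section{Explicit formulas}\label{sec:2}

We write $\|a\|$ for the operator norm of a matrix $a$, and $M^{s,t}$ for the $(s,t)$ block of a block matrix $M$. Following \cite{I23}, put $\tilde h(z):=h_\sharp(\bar z)^*$ and, for $z\in\D$,
\[
h(z)=\sum_{k\ge0}c_kz^k,\qquad -h(z)^{-1}=\sum_{k\ge0}a_kz^k,\qquad
-\tilde h(z)^{-1}=\sum_{k\ge0}\tilde a_kz^k.
\]
Without (\ref{eq:M}), the sequences $\{a_k\}$ and $\{\tilde a_k\}$ may be unbounded. We also put
\[
\beta_k:=-\int z^{-k}h^*h_\sharp^{-1}\,d\sigma,\qquad k\in\Z.
\]

Let $V$ be the Hilbert space of functions $f:\T\to\C^{1\times d}$ with $\|f\|_V^2:=\int fwf^*d\sigma<\infty$. We realize the components of $X_k$ as the rows of $z^{-k}I_d$. For $J\subset\Z$, let $V_J$ be the closed span of the components of the $X_k$ with $k\in J$. The intersection of past and future is
\[
\I:=V_{(-\infty,0]}\cap V_{[1,\infty)}.
\]

Let $A_n$ be the lower triangular matrix with blocks $a_{u-s}$, $1\le s\le u\le n$, in position $(u,s)$. We define
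\[
B_n:=(\beta_{u+j})_{1\le u\le n,\;j\ge0},\qquad
H_n:=(\beta_{n+1+i+j})_{i,j\ge0},\qquad
H_-:=(\beta_{-1-i-j})_{i,j\ge0}.
\]
The Hankel matrices $H_n$ and $H_-$ are contractions on $\ell_2$, because the phase function is unitary. Hence the strong limit
\[
\Pi:=\lim_{k\to\infty}(H_-H_-^*)^k
\]
exists, and it is the orthogonal projection onto $\ker(I-H_-H_-^*)$. We set
\begin{align}
S_n&:=A_n^*A_n-\sum_{k=1}^\infty A_n^*B_n(H_n^*H_n)^{k-1}B_n^*A_n,\label{eq:Sn}\\
E_n&:=(c_{s+j})_{1\le s\le n,\;j\ge0}\;\Pi.\notag
\end{align}
Only $a_0,\dots,a_{n-1}$ occur in (\ref{eq:Sn}).

\begin{theorem}\label{thm:formula}
Assume (\ref{eq:A}), and let $n\in\N$. Then the series (\ref{eq:Sn}) converges absolutely, $S_n$ is positive definite, and
\begin{equation}\label{eq:defect}
S_n^{-1}=T_n(w)-E_nE_n^*.
\end{equation}
Consequently, (\ref{eq:main}) holds. Moreover, $\operatorname{rank}\Pi=\dim\I$.
\end{theorem}

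The inverse in (\ref{eq:main}) is needed only on the range of $\Pi$. If $\dim\I<\infty$, it is thus the inverse of a matrix whose size does not depend on $n$.

\begin{theorem}\label{thm:iff}
Assume (\ref{eq:A}). Then the following are equivalent:
\begin{enumerate}
\item[(i)] $\{X_k\}$ is completely nondeterministic;
\item[(ii)] $T_n(w)^{-1}=S_n$ for every $n\in\N$;
\item[(iii)] $T_n(w)^{-1}=S_n$ for some $n\in\N$.
\end{enumerate}
\end{theorem}

To compare with \cite{I23}, let $b^k_{n,u,\ell}$ be the $(u,\ell)$ block of the product $B_nH_n^*H_nH_n^*\cdots$ with $k$ factors in all. Under (\ref{eq:M}), Theorem 2.1 (ii) of \cite{I23} states that $(T_n(w)^{-1})^{s,t}$ equals $(A_n^*A_n)^{s,t}$ plus the sum over $k\ge1$ of
\begin{equation}\label{eq:old}
\sum_{u=t}^n\Big\{\sum_{\ell\ge0}b^{2k-1}_{n,u,\ell}\,\tilde a_{s+\ell}+\sum_{\ell\ge0}b^{2k}_{n,u,\ell}\,a_{n+1-s+\ell}\Big\}^*a_{u-t}.
\end{equation}

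\begin{proposition}\label{prop:agree}
Under (\ref{eq:M}), we have $\I=\{0\}$, and (\ref{eq:old}) is the $(s,t)$ block of $-A_n^*B_n(H_n^*H_n)^{k-1}B_n^*A_n$.
\end{proposition}

These three statements are proved in Section \ref{sec:3}.

\begin{remark}
The time-reversed symbol $\tilde w(z):=w(\bar z)$ has the outer factors $\tilde h(z)$ and $h(\bar z)^*$, and its sequence $\{\beta_k\}$ is $\{\beta_k^*\}$. Also,
\begin{equation}\label{eq:rev}
(T_n(\tilde w)^{-1})^{s,t}=(T_n(w)^{-1})^{n+1-s,\,n+1-t}.
\end{equation}
Applied to $\tilde w$, our results therefore extend part (i) of \cite[Theorem 2.1]{I23} as well.
\end{remark}

Let $N^+$ be the Smirnov class, and recall that $N^+\cap L_p=H_p$. By the Beurling--Lax theorem, $f\in V$ belongs to $V_{(-\infty,0]}$ if and only if $fh\in H_2$. Since $h^{-1}$ has entries in $N^+$, this means that $f$ has entries in $N^+$. The same argument with $h_\sharp$ applies to the future, and so
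\begin{equation}\label{eq:I}
\I=\{f\in V:\ \text{$f$ and $\bar z\bar f$ have entries in $N^+$}\}.
\end{equation}

\begin{example}
Let $w=|1-z|^{-2\delta}w_1$, where $-\infty<\delta<1/2$ and $w_1^{\pm1}$ are bounded. Let $f\in\I$. For a large integer $m$, the function $(1-z)^mf$ is integrable, so (\ref{eq:I}) shows that it is a polynomial of degree less than $m$. Retaining the terms that lie in $V$, we find
\[
\I=\Big\{\sum_{1\le j<1/2-\delta}\xi_j(1-z)^{-j}:\ \xi_j\in\C^{1\times d}\Big\}.
\]
Thus $T_n(w)^{-1}=S_n$ exactly when $\delta\ge-1/2$, while (\ref{eq:M}) requires $\delta>-1/2$. For every smaller $\delta$, the correction has rank bounded in $n$.

For instance, let $d=1$ and $h=h_\sharp=1-z$. Then $B_n=0$, $(S_n)^{s,t}=n+1-\max(s,t)$, and the only nonzero entry of $E_n$ is $-1$ in the upper left corner. So (\ref{eq:main}) gives the classical expression $\min(s,t)\,(n+1-\max(s,t))/(n+1)$.
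\end{example}

\begin{example}
The uncorrected series can be valid when $1/w$ is integrable on no arc. Let $\{\zeta_j\}$ be dense in $\T$, and define
\[
1/F(z):=1+\sum_{j\ge1}2^{-j}\frac{\zeta_j+z}{\zeta_j-z},\qquad w:=|F|.
\]
Then $F$ is bounded and outer, $h=F^{1/2}$, and $\operatorname{Re}F>0$ a.e. If $f\in\I$, then $|f|^2F=(fh)(\bar fh)\in zH_1$. Hence $\int|f|^2\operatorname{Re}F\,d\sigma=0$, and $f=0$.

If $1/w$ were integrable near $\zeta_j$, the outer function $1/F$ would be the product of an $H_1$ function and a function bounded near $\zeta_j$. This would give $(1-r)/F(r\zeta_j)\to0$ as $r\uparrow1$, which is false.
\end{example}

\begin{example}
No formula involving only $A_n$ and $\{\beta_k\}$ can cover the Szeg\H{o} class. Indeed, $h=(1+z)^2$ and $h=1+z^2$ have the same phase function $\bar z^2$ and the same $A_1=-1$, but $T_1(w)^{-1}$ equals $1/6$ and $1/2$, respectively.
\end{example}

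\section{Proofs of Theorems \ref{thm:formula} and \ref{thm:iff}}\label{sec:3}

For matrix functions $x,y$ with rows in $V$, let $\langle x,y\rangle:=\int xwy^*d\sigma$. Operators on $V$ act on such functions row by row, and $P_L$ denotes the orthogonal projection onto a subspace $L$. The forward and backward innovations are
\[
\ve_k:=z^{-k}h^{-1},\qquad \tilde\ve_k:=z^k(h_\sharp^*)^{-1}.
\]
The rows of each sequence form an orthonormal basis of $V$. The space $V_{(-\infty,n]}$ is spanned by the rows of $\{\ve_k\}_{k\le n}$, and $V_{[1,\infty)}$ by those of $\{\tilde\ve_k\}_{k\le-1}$. From (\ref{eq:fact}),
\begin{equation}\label{eq:inn}
X_s=\sum_{j\ge0}c_j\ve_{s-j},\qquad \langle\ve_i,\tilde\ve_j\rangle=-\beta_{i+j}.
\end{equation}
These facts need only (\ref{eq:A}); see \cite[Sections 2 and 4]{IKP2}.

Fix $n\in\N$. Let $P$ and $Q$ be the projections onto $V_{(-\infty,n]}$ and $V_{[1,\infty)}$, let $P^\perp=I-P$ and $Q^\perp=I-Q$, and put
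\[
K_n:=V_{(-\infty,n]}\cap V_{[1,\infty)}.
\]
Since $c_0$ is invertible, $V_{(-\infty,n]}=V_{(-\infty,0]}+V_{[1,n]}$. If an element of $K_n$ is decomposed in this way, its first summand also lies in $V_{[1,\infty)}$. Hence
\begin{equation}\label{eq:Kn}
K_n=\I+V_{[1,n]}.
\end{equation}

The next lemma is the matrix form of the projection identity in \cite[Theorem 3.2]{IKP2}. We include the short proof.

\begin{lemma}\label{lem:G}
Let $G_n:=(\langle P_{K_n}\ve_u,\ve_v\rangle)_{1\le u,v\le n}$. Then
\[
G_n=I-\sum_{k=1}^\infty B_n(H_n^*H_n)^{k-1}B_n^*,
\]
and the series converges absolutely.
\end{lemma}

\begin{proof}
Let $R:=Q^\perp P^\perp Q^\perp$. By (\ref{eq:inn}),
\[
Q^\perp\ve_u=-\sum_{j\ge0}B_n^{u,j}\tilde\ve_j,\qquad
R\tilde\ve_i=\sum_{j\ge0}(H_n^*H_n)^{i,j}\tilde\ve_j\quad(i\ge0).
\]
Therefore
\begin{equation}\label{eq:term}
\langle R^{k-1}Q^\perp\ve_u,Q^\perp\ve_v\rangle=(B_n(H_n^*H_n)^{k-1}B_n^*)^{u,v}.
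\end{equation}
Put $\Delta:=Q^\perp P$. Then $R=Q^\perp-\Delta\Delta^*$, so $R\Delta=\Delta(I-\Delta^*\Delta)$. It follows that
\[
\sum_{k=1}^m\Delta^*R^{k-1}\Delta=I-(I-\Delta^*\Delta)^m\ \longrightarrow\ I-P_{\ker\Delta}
\]
strongly. For $u\le n$, we have $\Delta\ve_u=Q^\perp\ve_u$. We also have $P_{\ker\Delta}\ve_u=P_{K_n}\ve_u$, since $\ker\Delta=K_n\oplus V_{(-\infty,n]}^\perp$. This proves the identity. The terms are positive semidefinite matrices with summable traces, so the convergence is absolute.
\end{proof}

\begin{lemma}\label{lem:E}
We have $\operatorname{rank}\Pi=\dim\I$ and $(E_nE_n^*)^{s,t}=\langle P_\I X_s,P_\I X_t\rangle$.
\end{lemma}

\begin{proof}
By (\ref{eq:inn}), $\langle Q\ve_{-i},\ve_{-j}\rangle=(H_-H_-^*)^{i,j}$ for $i,j\ge0$. Thus $H_-H_-^*$ represents the compression of $Q$ to $V_{(-\infty,0]}$. The fixed space of this compression is $\I$, so $\Pi^{i,j}=\langle P_\I\ve_{-i},\ve_{-j}\rangle$. It remains to note that $P_\I X_s=P_\I\sum_{j\ge0}c_{s+j}\ve_{-j}$.
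\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Put $X_s^\circ:=X_s-P_\I X_s$ for $1\le s\le n$. By (\ref{eq:Kn}), the rows of these functions span $K_n\ominus\I$. By Lemma \ref{lem:E}, their Gram matrix is
\[
M:=T_n(w)-E_nE_n^*.
\]
For $u\ge1$, the rows of $\ve_u$ are orthogonal to $\I$. Hence
\[
C_n:=(\langle X_s^\circ,\ve_u\rangle)_{1\le s,u\le n}
\]
is the lower triangular matrix with blocks $c_{s-u}$. In particular, $C_nA_n=-I$. Bessel's inequality gives $M\ge C_nC_n^*>0$.

The projection of $\ve_u$ onto $K_n$ coincides with its projection onto $K_n\ominus\I$. Computing the latter from the Gram matrix $M$, we obtain $G_n=C_n^*M^{-1}C_n$. By Lemma \ref{lem:G}, the series (\ref{eq:Sn}) converges absolutely, and
\[
S_n=A_n^*G_nA_n=M^{-1}.
\]
This is (\ref{eq:defect}). Woodbury's identity applied to $T_n(w)=S_n^{-1}+E_nE_n^*$ gives (\ref{eq:main}).
\end{proof}

For Theorem \ref{thm:iff}, we show that a nontrivial $\I$ is already detected by $X_1$.

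\begin{lemma}\label{lem:detect}
If $P_\I X_1=0$, then $\I=\{0\}$.
\end{lemma}

\begin{proof}
By the hypothesis and (\ref{eq:Kn}), $K_1$ is the orthogonal sum of $\I$ and $V_{\{1\}}$. Moreover,
\[
\bar z\,\I=V_{(-\infty,1]}\cap V_{[2,\infty)}\subset K_1.
\]
Given $f_0\in\I$, we can therefore define $f_j\in\I$ and $\xi_j\in\C^{1\times d}$ successively by $\bar zf_j=f_{j+1}+\xi_j\bar z$. Orthogonality gives
\[
\|f_j\|_V^2=\|f_{j+1}\|_V^2+\xi_j\gamma(0)\xi_j^*.
\]
Hence $\xi(z):=\sum_{j\ge0}\xi_jz^j$ belongs to $H_2$. Since $f_j=\xi_j+zf_{j+1}$, we have, for every $m$,
\[
(f_0-\xi)h=z^m\Big(f_mh-\sum_{j\ge0}\xi_{m+j}z^jh\Big)\in z^mH_1.
\]
Thus $f_0=\xi\in H_2$. By (\ref{eq:I}), the entries of $\bar z\bar f_0$ now lie in $N^+\cap L_2=H_2$. All Fourier coefficients of $f_0$ therefore vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
If (i) holds, then $\Pi=0$, and (ii) follows from (\ref{eq:defect}). Clearly (ii) implies (iii). If (iii) holds, then $E_nE_n^*=0$ by (\ref{eq:defect}). The $(1,1)$ block gives $P_\I X_1=0$ by Lemma \ref{lem:E}, and Lemma \ref{lem:detect} yields (i).
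\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:agree}]
Under (\ref{eq:M}), every $f\in V$ is integrable, so (\ref{eq:I}) gives $\I=\{0\}$. Also, $X_s':=z^{-s}w^{-1}$ has rows in $V$, and
\[
X_s'=-\sum_{j\ge0}a_j^*\ve_{s+j}=-\sum_{j\ge0}\tilde a_j^*\tilde\ve_{j-s}.
\]
Let $\Psi:=-R^{k-1}Q^\perp\ve_u$. Then
\[
\Psi=\sum_{\ell\ge0}b^{2k-1}_{n,u,\ell}\tilde\ve_\ell,\qquad
P^\perp\Psi=-\sum_{\ell\ge0}b^{2k}_{n,u,\ell}\ve_{n+1+\ell}.
\]
So the factor $\{\cdots\}^*$ in (\ref{eq:old}) equals
\[
-\langle X_s',\Psi-P^\perp\Psi\rangle=-\langle PX_s',\Psi\rangle=\sum_{v=s}^na_{v-s}^*\langle\ve_v,\Psi\rangle.
\]
By (\ref{eq:term}), $\langle\ve_v,\Psi\rangle=-(B_n(H_n^*H_n)^{k-1}B_n^*)^{v,u}$, and the proposition follows.
\end{proof}

\section{Strong convergence results for Toeplitz systems}\label{sec:4}

From now on, $w$ acts on columns. For a vector or matrix function $f$ and $J\subset\Z$, put
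\[
\|f\|_J:=\sum_{k\in J}\|\hat f(k)\|,\qquad \|f\|_w^2:=\operatorname{tr}\int f^*wf\,d\sigma.
\]
Let $W$ be the Wiener class of functions with $\|f\|_\Z<\infty$. The letters $c$ and $C$ denote positive constants that may change from line to line.

If $\{\tilde a_k\}$ is summable, that is, if $h_\sharp^{-1}\in W$, then the infinite system has the summable solution
\begin{equation}\label{eq:z}
z_s=\sum_{t\ge1}\sum_{\ell=1}^{\min(s,t)}\tilde a_{s-\ell}^*\tilde a_{t-\ell}\,y_t.
\end{equation}
Indeed, with $y=\sum y_kz^k$, these are the coefficients of $h_\sharp^{-1}[(h_\sharp^*)^{-1}y]_+$, where $[\,\cdot\,]_+$ retains the positive indices. The product of $w$ and this function agrees with $y$ at all positive indices. A summable solution is unique, because $w>0$ a.e.

We introduce
\[
x_n(z):=\sum_{s=1}^n(T_n(w)^{-1})^{s,1}z^{s-1},\qquad
x_\infty(z):=h_\sharp(z)^{-1}(h_\sharp(0)^*)^{-1}=\sum_{k\ge0}\tilde a_k^*\tilde a_0z^k,
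\]
and write $\tilde x_n$, $\tilde x_\infty$ for the same objects formed from $\tilde w$. By the Yule--Walker equations,
\begin{equation}\label{eq:phi}
\tilde x_{n+1}(z)\tilde x_{n+1}(0)^{-1}=I_d-\sum_{k=1}^n\phi_{n,k}^*z^k,\qquad
\tilde x_\infty(z)\tilde x_\infty(0)^{-1}=I_d-\sum_{k\ge1}\phi_k^*z^k,
\end{equation}
where $\phi_k=c_0a_k$.

Both $x_n$ and $x_\infty$ satisfy $\int q^*wx\,d\sigma=q(0)^*$ for polynomials $q$ of degree less than $n$. Thus $x_n$ is the best approximation to $x_\infty$ by such polynomials in the norm $\|\cdot\|_w$. As $h_\sharp$ is outer,
\begin{equation}\label{eq:energy}
\int(x_\infty-x_n)^*w\,(x_\infty-x_n)\,d\sigma=x_\infty(0)-x_n(0)\ \longrightarrow\ 0.
\end{equation}

\begin{theorem}\label{thm:crit}
Assume that $\{\tilde a_k\}$ is summable. Then (\ref{eq:conv}) holds for every summable $Y$ if and only if
\[
\|x_n-x_\infty\|_\Z\to0\quad\text{and}\quad\sup_n\|\tilde x_n\|_\Z<\infty.
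\]
For $d=1$, this is equivalent to $\sum_{k\le n}|\phi_{n,k}-\phi_k|\to0$.
\end{theorem}

\begin{proof}
For necessity, take $Y=(I_d,0,0,\dots)$ to get the first condition. By the uniform boundedness principle, the columns of $T_n(w)^{-1}$ are bounded in $\ell_1$. The last block column gives the second condition, by (\ref{eq:rev}).

For sufficiency, let $M=T_n(w)^{-1}$. Deleting either the first or the last block row and column of $T_n(w)$ leaves $T_{n-1}(w)$. Comparing the two Schur complement formulas gives the Gohberg--Semencul recursion (see \cite[Chapter III]{GF} for $d=1$)
\[
M^{s,t}=M^{s-1,t-1}+M^{s,1}(M^{1,1})^{-1}M^{1,t}-M^{s-1,n}(M^{n,n})^{-1}M^{n,t-1},
\]
where blocks with an index $0$ vanish. Both inverses here are at most $\gamma(0)$. Iterating, we obtain
\[
\sum_{s=1}^n\|M^{s,t}\|\le\|\gamma(0)\|\,(\|x_n\|_\Z^2+\|\tilde x_n\|_\Z^2)\le C.
\]
It therefore suffices to prove that each fixed block column of $M$ converges in $\ell_1$ to the corresponding column in (\ref{eq:z}).

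Since $w^{-1}$ is bounded, (\ref{eq:energy}) for $\tilde w$ gives $\tilde x_n\to\tilde x_\infty$ in $L_2$. Hence $M^{n,t-1}\to0$ for fixed $t$. As sequences in $s$, the last term of the recursion thus tends to $0$ in $\ell_1$, and the middle term tends to $\tilde a_{s-1}^*\tilde a_{t-1}$. Induction on $t$ finishes the proof of sufficiency.

For $d=1$, the coefficients of $\tilde x_n$ are the conjugates of those of $x_n$, and (\ref{eq:phi}) applies.
\end{proof}

The next theorem contains \cite[Theorem 4.1]{I23} and the convergence statement of \cite{IY} for summable $Y$. When all $\delta_j$ vanish, it is a classical finite section estimate \cite{Bax,GF}.

\begin{theorem}\label{thm:poles}
Let $w=w_1\prod_{j=1}^m|z-\zeta_j|^{-2\delta_j}$, where $w_1$ satisfies (\ref{eq:S}), the points $\zeta_j\in\T$ are distinct, and $0\le\delta_j<1/2$. Then $\{\tilde a_k\}$ is summable, and there is a constant $K$ such that, for all summable $Y$ and all $n$,
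\[
\sum_{k=1}^n\|z_{n,k}-z_k\|\le K\sum_{k>n}\|z_k\|.
\]
In particular, (\ref{eq:conv}) holds.
\end{theorem}

We use the classical fact that, for $\alpha,\alpha'>0$, the $k$th Fourier coefficient of $(1-z)^\alpha(1-\bar z)^{\alpha'}$ is
\begin{equation}\label{eq:gam}
\frac{(-1)^k\,\Gamma(1+\alpha+\alpha')}{\Gamma(1+\alpha-k)\,\Gamma(1+\alpha'+k)}=O(|k|^{-1-\alpha-\alpha'}).
\end{equation}
The case of a single pole rests on a discrete form of Kato's inequality.

\begin{lemma}\label{lem:kato}
Let $v=|z-\zeta|^{-2\delta}$ with $\zeta\in\T$ and $0\le\delta<1/2$. For every vector function $f\in W$ and every finite $J\subset\Z$,
\[
\|f\|_J\le\|f\|_{J^c}+4\|vf\|_J.
\]
\end{lemma}

\begin{proof}
We may assume that $\zeta=1$ and $\delta>0$. By (\ref{eq:gam}), $1/v=\kappa(1-p)$, where $0<\kappa\le2$ and $\hat p$ is a probability distribution on $\Z$. For $0<r<1$, let $u:=f/(\kappa(1-rp))\in W$, and put
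\[
U_k:=\|\hat u(k)\|,\qquad D_k:=\kappa\,(U_k-r(\hat p*U)_k).
\]
Since $\hat f=\kappa(\hat u-r\,\hat p*\hat u)$, we have
\[
D_k\le\|\hat f(k)\|\le2\kappa U_k-D_k.
\]
Also, $\sum_kD_k=\kappa(1-r)\sum_kU_k\ge0$. Hence
\[
\|f\|_J\le4\|u\|_J-\sum_{k\in J}D_k\le4\|u\|_J+\sum_{k\notin J}D_k\le4\|u\|_J+\|f\|_{J^c}.
\]
As $1-rp\ge r(1-p)$, dominated convergence gives $u\to vf$ in $L_1$ when $r\uparrow1$. The lemma follows because $J$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poles}]
The outer factors of $w_1$ have inverses in $W$ (see \cite[Section 4]{I23}), and $(1-\bar\zeta_jz)^{\delta_j}\in W$. Hence $h_\sharp^{-1}\in W$. We shall prove that, for all vector functions $f\in W$ and all finite intervals $J$,
\begin{equation}\label{eq:apriori}
\|f\|_\Z\le C\mathcal E,\qquad\text{where }\mathcal E:=\|f\|_{J^c}+\|wf\|_J.
\end{equation}
The theorem follows on taking $J=[1,n]$ and applying this to the columns of $\sum_{k\le n}z_{n,k}z^k-\sum_kz_kz^k$, for which $\|wf\|_J=0$.

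Let $\Lambda:=\sup_k\|\hat f(k)\|+\sup_k\|\widehat{wf}(k)\|$. Since $w^{\pm1}$ are integrable, the Cauchy--Schwarz inequality gives $\Lambda\le C\|f\|_w$. On the other hand,
\[
\|f\|_w^2=\sum_k\hat f(k)^*\,\widehat{wf}(k)\le\Lambda\mathcal E.
\]
Thus $\Lambda\le C\mathcal E$.

Choose a smooth partition of unity $\{\chi_j\}_{j=1}^m$ on $\T$ such that $\chi_j\ge0$ vanishes near $\zeta_i$ for $i\ne j$. Put $\varphi_j:=\chi_j|z-\zeta_j|^{2\delta_j}w\in W$. A shift by $k$ moves at most $|k|$ points across the ends of $J$ in either direction. Therefore, for any $\epsilon>0$,
\begin{align*}
\|\chi_jwf\|_J&\le\|\chi_j\|_\Z\|wf\|_J+\Lambda\sum_k|k|\,|\hat\chi_j(k)|\le C\mathcal E,\\
\|\varphi_jf\|_{J^c}&\le\|\varphi_j\|_\Z\|f\|_{J^c}+\sum_k\|\hat\varphi_j(k)\|\min(|k|\Lambda,\|f\|_\Z)
\le C_\epsilon\mathcal E+\epsilon\|f\|_\Z.
\end{align*}
Lemma \ref{lem:kato}, applied to $\varphi_jf$ with the pole $\zeta_j$, now gives
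\[
\|\varphi_jf\|_\Z\le C_\epsilon\mathcal E+2\epsilon\|f\|_\Z.
\]
The sum $\sum_j\varphi_j$ is $w_1$ times a smooth positive function, so it is invertible in $W$ by Wiener's lemma. Hence $\|f\|_\Z\le C\sum_j\|\varphi_jf\|_\Z$. A small $\epsilon$ yields (\ref{eq:apriori}).
\end{proof}

We turn to the FARIMA model with different orders considered in \cite[Section 1]{IKP2}.

\begin{theorem}\label{thm:farima}
Let $w=hh^*$ with
\[
h=Dg,\qquad D:=\diag\big((1-z)^{-\delta_1},\dots,(1-z)^{-\delta_d}\big),\qquad 0<\delta_i<1/2,
\]
where $g$ is holomorphic and invertible near $\overline\D$. Put $\delta:=\min_i\delta_i$. Then $\{\tilde a_k\}$ is summable, and (\ref{eq:conv}) holds for every summable $Y$. Moreover, $\sum_{k\le n}\|\phi_{n,k}-\phi_k\|=O(n^{-\delta})$, and Baxter's inequality (\ref{eq:Bax}) holds.
\end{theorem}

\begin{proof}
We have $cDD^*\le w\le CDD^*$. The $(i,j)$ entry of $w^{-1}$ is a smooth function times $(1-\bar z)^{\delta_i}(1-z)^{\delta_j}$. By (\ref{eq:gam}),
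\begin{equation}\label{eq:decay}
|\widehat{(w^{-1})_{ij}}(k)|\le C(1+|k|)^{-1-\delta_i-\delta_j},\qquad
\|\widehat{(1-z)w^{-1}}(k)\|\le C(1+|k|)^{-2-2\delta}.
\end{equation}
The same estimates hold for $\tilde w$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:rate}
\|x_\infty-x_n\|_w^2+\|\tilde x_\infty-\tilde x_n\|_{\tilde w}^2=O(1/n).
\end{equation}
The scalar symbol $|1-z|^{-2\delta_i}$ has partial autocorrelations $\delta_i/(k-\delta_i)$; see \cite{Ho}. By the product formula for prediction errors, there is a diagonal polynomial $p_2$ of degree less than $n/2$ with $\|p_2D-I_d\|_2^2=O(1/n)$. Let $p_1$ be the Taylor polynomial of $g^{-1}$ of degree $\lfloor n/2\rfloor$, and let $p:=p_1p_2$. Then
\[
ph-I_d=p_1(p_2D-I_d)g+(p_1g-I_d)
\]
has squared $L_2$ norm $O(1/n)$. Comparing $\tilde x_n$ with the polynomial $p(\bar z)^*c_0^{-1}$, we get the bound for the second term in (\ref{eq:rate}).

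By (\ref{eq:energy}), the first term is $O(1/n)$ if and only if $\det x_n(0)/\det x_\infty(0)=1-O(1/n)$, and similarly for the second. Since
\[
\det x_n(0)=\det T_{n-1}(w)/\det T_n(w)=\det\tilde x_n(0),
\]
the claim follows.

\emph{Step 2.} Let $f$ be a column of $x_\infty-x_n$, let $u:=wf$, and let $J:=[0,n-1]$. Then $\hat u$ vanishes on $J$, and the components of $u$ satisfy
\[
\int|u_j|^2|1-z|^{2\delta_j}d\sigma\le C\|f\|_w^2.
\]
If $q$ has unimodular Fourier coefficients on an interval $L$ of length $m$, and none elsewhere, then $\|q\|_\infty\le m$ and $\|q\|_2^2=m$. Splitting the integral at $|1-z|=1/m$ gives $\int|q|^2|1-z|^{-2\delta_j}d\sigma\le Cm^{1+2\delta_j}$. By duality,
\[
\|u_j\|_L\le Cm^{1/2+\delta_j}\|f\|_w.
\]
For $m=1,2,4,\dots$, the integers $t$ at distance in $[m,2m)$ from $J$ form two intervals of length $m$. For such $t$,
\[
\sum_{k\in J}|k-t|^{-1-\delta_i-\delta_j}\le Cm^{-\delta_i-\delta_j}\min(1,n/m).
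\]
Since $f=w^{-1}u$, it follows from (\ref{eq:decay}) that
\[
\|f_i\|_J\le C\|f\|_w\sum_{m=1,2,4,\dots}m^{1/2-\delta_i}\min(1,n/m)\le Cn^{1/2-\delta_i}\|f\|_w.
\]
The same argument applies to $\tilde w$. With (\ref{eq:rate}), we obtain
\begin{equation}\label{eq:l1}
\|x_\infty-x_n\|_{[0,n-1]}+\|\tilde x_\infty-\tilde x_n\|_{[0,n-1]}=O(n^{-\delta}).
\end{equation}

\emph{Step 3.} We show that $x_\infty\in W$. The coefficients of $wx_\infty$ are square summable and vanish at positive indices. The second bound in (\ref{eq:decay}) and the Cauchy--Schwarz inequality therefore give
\[
\|\hat x_\infty(k)-\hat x_\infty(k-1)\|\le Ck^{-3/2-2\delta},\qquad k\ge1.
\]
Let $m:=\lceil\sqrt n\,\rceil$ and $F:=m^{-1}(1+\bar z+\dots+\bar z^{m-1})$. For $k\ge n$, the $k$th coefficient of $F(x_\infty-x_n)$ is the mean of $\hat x_\infty(k),\dots,\hat x_\infty(k+m-1)$. It thus differs from $\hat x_\infty(k)$ by $O(mn^{-3/2-2\delta})$.

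Since $|F|\,|1-z|^\delta\le Cm^{-\delta}$ and $w\ge c|1-z|^{-2\delta}I_d$, (\ref{eq:rate}) gives $\|F(x_\infty-x_n)\|_2\le Cm^{-\delta}n^{-1/2}$. Hence
\[
\|x_\infty\|_{[n,2n-1]}\le Cm^{-\delta}+Cmn^{-1/2-2\delta}=O(n^{-\delta/2}).
\]
Summing over dyadic $n$ shows that $x_\infty\in W$, so $\{\tilde a_k\}$ is summable. Also $\tilde x_\infty\in W$, because $h^{-1}=g^{-1}D^{-1}\in W$. Now (\ref{eq:l1}) and Theorem \ref{thm:crit} give (\ref{eq:conv}).

\emph{Step 4.} By (\ref{eq:phi}) and (\ref{eq:l1}), $\sum_{k\le n}\|\phi_{n,k}-\phi_k\|=O(n^{-\delta})$. Since $\sum_ka_k=0$, the tail $\sum_{k>n}a_k$ is the $n$th Taylor coefficient of
\[
(1-z)^{-1}h^{-1}=g^{-1}\diag\big((1-z)^{\delta_i-1}\big).
\]
Its $i$th column is asymptotic to $n^{-\delta_i}/\Gamma(1-\delta_i)$ times the $i$th column of $g(1)^{-1}$. Hence $\sum_{k>n}\|\phi_k\|\ge cn^{-\delta}$ for large $n$, and for all $n$ by monotonicity. This proves (\ref{eq:Bax}).
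\end{proof}

\section{A counterexample}\label{sec:5}

In this section, $d=1$, so that we may take $\tilde a_k=\bar a_k$. If $\{a_k\}$ is summable, then $w$ is bounded below. By (\ref{eq:energy}) and the Cauchy--Schwarz inequality, $\|x_n-x_\infty\|_{[0,n-1]}=o(\sqrt n)$. We show that nothing more can be said in general.

\begin{theorem}\label{thm:counter}
Let $\{\epsilon_n\}$ be any positive sequence tending to $0$. There is a scalar symbol $w$ satisfying (\ref{eq:A}), with $\{a_k\}$ summable, such that for $Y=(1,0,0,\dots)$,
\[
\limsup_{n\to\infty}\frac1{\epsilon_n\sqrt n}\sum_{k=1}^n|z_{n,k}-z_k|=\infty.
\]
In particular, both (\ref{eq:conv}) and (\ref{eq:Bax}) can fail when $\sum_k|\phi_k|<\infty$.
\end{theorem}

The proof adds point masses to a smooth weight, an idea taken from Rakhmanov's work \cite{Rak} on Steklov's problem. The rate $o(\sqrt n)$ is sharp for that problem too \cite{ADT}. The additional task here is to imitate the masses while keeping $h^{-1}$ under control in $W$.

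For a finite positive measure $\mu$ with infinite support, let $x_n[\mu]$ be the polynomial $p$ of degree less than $n$ such that $\int\bar qp\,d\mu=\overline{q(0)}$ for all $q$ of degree less than $n$. It depends continuously on the moments of $\mu$. We call a polynomial $g$ \emph{stable} if it has no zeros in $\overline\D$, and then put $\mu_g:=|g|^{-2}\sigma$. Let $\Omega_\alpha:=\{e^{i\theta}:|\theta|\le\alpha\}$ for $0<\alpha<1$.

\begin{lemma}\label{lem:mass}
Let $g$ be stable and $0<\alpha<1$. There is $c>0$ such that, for every large $n$, some positive measure $\nu$ on $\Omega_\alpha$ satisfies
\[
\nu(\T)\le2\sigma(\Omega_\alpha)\max_\T|g|^{-2},\qquad \|x_n[\mu_g+\nu]\|_\Z\ge c\sqrt n.
\]
\end{lemma}

\begin{proof}
Let $m=\deg g$ and $\varphi(z):=z^n\overline{g(1/\bar z)}$. By the Christoffel--Darboux formula, the reproducing kernel for polynomials of degree less than $n$ in $L_2(\mu_g)$ is
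\[
K(z,\zeta)=\frac{g(z)\overline{g(\zeta)}-\varphi(z)\overline{\varphi(\zeta)}}{1-z\bar\zeta}.
\]
Let $\zeta_1,\zeta_2,\dots$ be the solutions of $\varphi=g$ in $\Omega_\alpha$. The argument of $\varphi/g$ on $\T$ has derivative $n+O(1)$. Hence there are $n\sigma(\Omega_\alpha)+O(1)$ solutions, and
\[
K(\zeta_i,\zeta_j)=0\quad(i\ne j),\qquad K(\zeta_j,\zeta_j)=|g(\zeta_j)|^2(n+O(1)).
\]
For $s_j\in\{0,1\}$, let $\nu$ have the mass $s_j/K(\zeta_j,\zeta_j)$ at $\zeta_j$. The bound on $\nu(\T)$ holds for large $n$. Direct substitution in the defining relation shows that
\[
x_n[\mu_g+\nu]=K(\cdot,0)-\frac12\sum_js_j\frac{K(\zeta_j,0)}{K(\zeta_j,\zeta_j)}K(\cdot,\zeta_j).
\]
Here $K(z,0)=g(z)\overline{g(0)}$. For $m<k<n-m$, the $k$th coefficient of $K(\cdot,\zeta_j)$ is $|g(\zeta_j)|^2\bar\zeta_j^{\,k}$. So the $k$th coefficient of $x_n[\mu_g+\nu]$ has the form $\sum_js_j\lambda_{j,k}$ with $|\lambda_{j,k}|\ge c/n$.

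Choose the $s_j$ independently with equal probabilities. By symmetry and Khintchine's inequality, each of these coefficients has expected modulus at least $c/\sqrt n$. Summing over $k$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:spike}
There is an absolute constant $C_0$ with the following property. Let $g$ be stable, and let $\alpha$ be sufficiently small, depending on $g$. For every finite positive measure $\nu$ on $\Omega_\alpha$, there are stable polynomials $f_k$ such that
\begin{gather*}
\mu_{f_k}\to\mu_g+\nu\ \text{ weakly},\qquad \|1/f_k-1/g\|_2^2\to\nu(\T),\\
f_k(1)\to0,\qquad \limsup_k\|f_k-g\|_\Z\le C_0|g(1)|.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\chi$ equal $1$ on $\Omega_\alpha$, vanish for $|\theta|\ge2\alpha$, and be linear in $\theta$ in between. The Cauchy--Schwarz inequality with the weights $1+\alpha^2k^2$ gives
\[
\|g\chi\|_\Z\le C\alpha^{-1/2}\big(\|g\chi\|_2+\alpha\|(g\chi)'\|_2\big)\le C_0|g(1)|
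\]
for small $\alpha$.

By weak approximation and a diagonal argument, we may assume that, for some $L$, the measure $\nu$ consists of masses $m_\omega>0$ at all the $L$th roots of unity $\omega$ in $\Omega_\alpha$. It is enough to construct rational functions $f_k$ without zeros or poles in $\overline\D$, since these can be replaced by Taylor polynomials.

Below, $\omega$ runs over all $L$th roots of unity, and $\tau\downarrow0$. Put $r:=1-\tau$ and
\[
r_\omega:=\begin{cases}1-\tau^2/(2m_\omega|g(\omega)|^2),&\omega\in\Omega_\alpha,\\ 1-(1-\chi(\omega))\tau,&\omega\notin\Omega_\alpha,\end{cases}
\qquad
u(z):=\prod_\omega\frac{1-r_\omega\bar\omega z}{1-r\bar\omega z}.
\]
We claim that $gu$ has the required properties. Clearly $u(1)\to0$. Since $(r_\omega-r)/\tau\to\chi(\omega)$, the partial fraction expansions are
\[
u=1+o(1)-\tau\sum_\omega\frac{\chi(\omega)+o(1)}{1-r\bar\omega z},\qquad
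\frac1u=1+o(1)+\tau\sum_\omega\frac{\chi(\omega)+o(1)}{1-r_\omega\bar\omega z},
\]
where each $o(1)$ is independent of $z$.

In the second expansion, the squared modulus of the term with index $\omega$ is a multiple of the Poisson kernel at $r_\omega\omega$. Its integral tends to $m_\omega|g(\omega)|^2$ if $\omega\in\Omega_\alpha$, and to $0$ otherwise. These terms concentrate at distinct points. Hence they, and their pairwise products, tend to $0$ in $L_1$. This proves the first two assertions for $gu$.

For the last assertion, note that $\|(1-r\bar\omega z)^{-1}\|_\Z=1/\tau$, whereas the norm of $(g-g(\omega))/(1-r\bar\omega z)$ in $W$ stays bounded. Thus, up to $o(1)$ in $W$,
\[
gu-g=-\tau\sum_\omega\frac{(g\chi)(\omega)}{1-r\bar\omega z}
=-\tau L\sum_{k\ge0}r^kz^k\sum_{j\equiv k\ (\mathrm{mod}\ L)}\widehat{g\chi}(j).
\]
The norm of the right-hand side is at most $\|g\chi\|_\Z\,\tau L/(1-r^L)$, which tends to $\|g\chi\|_\Z$.
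\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Enlarging $\epsilon_n$, we may assume that $\epsilon_n\sqrt n\ge1$. Start with $g_0=1$, $n_0=0$ and $\rho_1=1$.

Suppose that a stable $g_{j-1}$ and $\rho_j>0$ are given. Choose $\alpha$ so small that Lemma \ref{lem:spike} applies to $g_{j-1}$ and that $2\sigma(\Omega_\alpha)\max|g_{j-1}|^{-2}<\rho_j^2$. Apply Lemma \ref{lem:mass} with $n=n_j>n_{j-1}$ so large that $j\epsilon_{n_j}<c$. Lemma \ref{lem:spike} then yields a stable $g_j$ with
\begin{gather}
\|x_{n_j}[\mu_{g_j}]\|_\Z>j\epsilon_{n_j}\sqrt{n_j},\label{eq:large}\\
\|1/g_j-1/g_{j-1}\|_2<\rho_j,\qquad |g_j(1)|\le2^{-j},\qquad \|g_j-g_{j-1}\|_\Z\le2C_0|g_{j-1}(1)|.\notag
\end{gather}
Choose $\rho_{j+1}\le\rho_j/2$ so small that (\ref{eq:large}) remains true with $\mu_{g_j}$ replaced by $|f|^2\sigma$, whenever $\|f-1/g_j\|_2\le2\rho_{j+1}$.

The sequence $g_j$ converges in $W$ to some $g$, and $1/g_j$ converges in $H_2$ to some $h$. Since $gh=1$, the function $h$ is outer and $h^{-1}\in W$. So $w:=|h|^2$ satisfies (\ref{eq:A}), and $\{a_k\}$ is summable.

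As $\|h-1/g_j\|_2\le2\rho_{j+1}$, we have $\|x_{n_j}\|_\Z>j\epsilon_{n_j}\sqrt{n_j}$ for every $j$. For $Y=(1,0,0,\dots)$, the numbers $z_{n,k}$ and $z_k$ are the coefficients of $x_n$ and of $x_\infty\in W$. This proves the first assertion. The failure of (\ref{eq:Bax}) follows from Theorem \ref{thm:crit}.
\end{proof}

\end{document}
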